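\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}^{d}}
\newcommand{\z}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ka}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\N}{\mathbf{N}}
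\newcommand{\M}{\mathbf{M}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\op}{\overline{p}}
\newcommand{\oM}{\overline{\mathbf{M}}}
\newcommand{\orho}{\overline{\rho}}

\begin{document}

\title{$Q$-process or condensation: the multitype Galton-Watson process conditioned on a large progeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A multitype Galton-Watson process conditioned on a large total progeny is known to converge to a $Q$-process when the prescribed type proportions are those of an associated critical process, under aperiodicity or moment conditions. We drop these hypotheses. For every irreducible process that can branch and die out, and every direction in the relative interior of the cone of attainable directions, a variational problem selects one associated process. If it is critical, the conditioned process converges to its $Q$-process. Otherwise it is subcritical, and in every limit point exactly one individual has infinitely many children. We describe these limit points. The result also holds for the total size, for linear combinations of the type counts, and for more general additive statistics. Finally, we show that with two types or more, unlike with one, the limit need not exist.
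\end{abstract}

\section{Introduction}

We study the first generations of a multitype Galton-Watson (GW) process whose total progeny $\N$, counted by type, is conditioned to be large. Extending a monotype result of Kennedy \cite{Ken75}, P\'enisson \cite{Pen16} proved that the limit is the $Q$-process of an associated critical process. She assumes that such a process exists, that $\N$ grows along its left Perron eigenvector, and that moment and aperiodicity conditions hold. The later results recalled in Section \ref{sec:known} weaken or vary these assumptions, but in the multitype case their limit always comes from a critical process. Abraham, Delmas and Guo \cite{ADG18} point out that nothing is known for other type proportions without exponential moments. They suggest that \emph{condensation} takes place, meaning that an individual has infinitely many children in the limit. Abraham, Bi and Delmas \cite{ABD26} conjecture the same for a monotype process conditioned on the sizes of several subpopulations.

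In Section \ref{sec:main} we treat both regimes at once, with no assumption on moments, criticality or periodicity. We condition on the value of an additive statistic $\Y$, such as $\N$ or the total size, and we let this value tend to infinity in any direction interior to the cone of attainable directions. Theorem \ref{thm:main} shows that the direction selects an associated process which is critical or subcritical. In the first case the limit is its $Q$-process. In the second case condensation occurs, and we describe all the limit points. In particular, for $\Y=\N$, the existence of a critical associated process with the prescribed type proportions is necessary and sufficient for the absence of condensation.

We then ask in Section \ref{sec:cond} whether the limit always exists, as it does for one type \cite{Jan12}. We give sufficient conditions, and prove that the answer is negative in general: for a single aperiodic offspring distribution, every limit process allowed by Theorem \ref{thm:main} can occur along a subsequence. We also show that the theorem fails for directions on the boundary of the cone. We do not classify the limits in those directions.

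The proofs use no local limit theorem. We show that the conditioning event has subexponential probability for the associated process. This forces the empirical offspring distribution to converge, and given that distribution the law of the first generations can be computed exactly. Several ingredients come from earlier work. Passing through the empirical offspring distribution is Janson's method in the monotype case \cite{Jan12}, and Stufler \cite{Stu22} used subexponential conditionings in the same way to count fringe subtrees of multitype trees. The variational choice of the associated process appears, for entire generating functions, in Poudevigne and Th\'evenin \cite{PT25}. We also use the embedded monotype process of Miermont \cite{Mie08}, and the observation in \cite{Pen16} that the cofactors in the total progeny formula form a Perron eigenvector.

\subsection{Notation}

Let $d\geqslant 1$. We write $\e_i$ for the unit vectors of $\mathbb{R}^d$, and $\z$, $\1$ for the constant vectors. We set $|\x|=\sum_i|x_i|$ and $\x^{\y}=\prod_i x_i^{y_i}$, and $\x\cdot\y$ is the scalar product. Inequalities and logarithms of vectors are taken coordinatewise. A vector is read as a row on the left of a matrix and as a column on its right. The letter $C$ denotes positive constants.

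\subsection{Multitype GW processes and forests}

A \emph{brood} is a word $b\in\cB=\bigcup_{m\geqslant0}\{1,\ldots,d\}^m$, listing the types of the children of an individual. Its length is $|b|$, and $\ka(b)\in\NN$ counts its letters by type. An offspring distribution is a family $p=(p_1,\ldots,p_d)$ of probability distributions on $\cB$. Any $d$-type GW process takes this form if siblings are ordered at random. We set $f_i(\ba)=\sum_bp_i(b)\ba^{\ka(b)}$ and $m_{ij}=\sum_bp_i(b)k_j(b)\in[0,+\infty]$. When the mean matrix $\M=(m_{ij})$ is finite and irreducible, $\rho$ is its Perron root, and $\bu$, $\bv$ are positive right and left eigenvectors for $\rho$.

Under $\PP_{\x}$, let $F$ be the family forest issued from the initial state $\x$, with roots ordered by type. The vector $\X_k$ counts generation $k$ by type, $\N=\sum_k\X_k$, $T$ is the extinction time, and $q_i=\PP_{\e_i}(T<+\infty)$. The \emph{profile} of a finite forest is the family $\nu=(\nu_i(b))$, where $\nu_i(b)$ is the number of individuals of type $i$ with brood $b$.

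Let $\cB_\infty$ be the set of infinite words. With letter-by-letter convergence (finite words being padded with a blank letter), $\cB\cup\cB_\infty$ is compact and finite words are isolated. We label individuals by finite sequences of positive integers in the usual way, and identify a forest with the map giving the brood $b_u\in\cB\cup\cB_\infty$ of each label $u$, or declaring it absent. Forests carry the product topology. If the limit has only finite broods, convergence in distribution means that the law of the first $k$ generations converges for each $k$.

A \emph{stump} $t$ is a finite forest in which some vertices are \emph{open}: they have a type, but their brood is not specified. The other vertices are \emph{closed}. The vector $\x(t)$ counts the open vertices by type, and $p(t)$ is the product of $p_i(b)$ over the closed vertices, $i$ being the type and $b$ the brood. We only consider stumps with $p(t)>0$. We write $F\supset t$ if the closed vertices of $t$ have the same broods in $F$. If $t$ has initial state $\x$, then $\PP_{\x}(F\supset t)=p(t)$. Finite forests are the stumps with no open vertex.

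\subsection{Basic assumptions}

We fix an initial state $\x_0\neq\z$, an integer $\ell\geqslant1$ and functions $\bg_1,\ldots,\bg_d:\cB\to\mathbb{Z}^\ell$. We assume throughout the following.
\begin{enumerate}
\item[$(A_1)$] The matrix $\M$, whose entries may be infinite, is irreducible. Moreover $\q>\z$, and $p_i(b)>0$ for some $i$ and some $b$ with $|b|\geqslant2$.
\item[$(A_2)$] There is a constant $C$ such that $|\bg_i(b)|\leqslant C(1+|b|)$ for all $i$ and $b$.
\end{enumerate}
On $\{T<+\infty\}$ we define
\[\Y=\sum_{i,b}\nu_i(b)\,\bg_i(b),\]
and the event $\{\Y=\y\}$ is understood to include extinction. For a stump, $\Y(t)$ is the same sum over the closed vertices. The choice $\bg_i\equiv\e_i$ gives $\Y=\N$. Other constant functions give $|\N|$, or $\Gamma\N$ for any integer matrix $\Gamma$. Indicator functions count leaves or other subpopulations.

Let $\cY=\{\y:\PP_{\x_0}(\Y=\y)>0\}$, and let $\cC$ be the set of limits of sequences $\varepsilon_n\y_n$ with $\varepsilon_n\downarrow0$ and $\y_n\in\cY$. Its unit vectors are the directions in which $\Y$ can tend to infinity. Lemma \ref{lem:loops} will show that $\cC$ is a closed convex cone which does not depend on $\x_0$. An \emph{interior direction} is a vector $\bal$ in the relative interior of $\cC$ with $|\bal|=1$. If $\ell=1$, every unit vector of $\cC$ is an interior direction.

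\subsection{The associated processes}

An offspring distribution $p'$ is \emph{associated} with $p$ if, for some $\bl\in\mathbb{R}^\ell$ and $\ba>\z$,
\begin{equation}\label{asso}
p'_i(b)=p_i(b)\,e^{\bl\cdot\bg_i(b)}\,\ba^{\ka(b)}/a_i\qquad\text{for all }i,b.
\end{equation}
For $\Y=\N$ this reads $p_i'(b)=p_i(b)\ba^{\ka(b)}/f_i(\ba)$, with $e^{\lambda_i}=a_i/f_i(\ba)$, which is the associated process with respect to $\ba$ of \cite{Pen16}. For a stump $t$ with initial state $\x$, \eqref{asso} gives
\begin{equation}\label{tilt}
p'(t)=p(t)\,e^{\bl\cdot\Y(t)}\,\ba^{\x(t)-\x}.
\end{equation}
Hence the law of $F$ given $\Y=\y$ is the same for $p$ and $p'$.

Now set
\[a_i(\bl)=\EE_{\e_i}\big(e^{\bl\cdot\Y};\,T<+\infty\big),\qquad \Lambda=\{\bl\in\mathbb{R}^\ell:\ a_i(\bl)<+\infty\text{ for all }i\}.\]
Note that $\z\in\Lambda$. For $\bl\in\Lambda$, the branching property shows that \eqref{asso} with $\ba=\ba(\bl)$ defines an offspring distribution. We denote it by $p^{\bl}$, and the law of its forest by $\PP^{\bl}_{\x}$. Summing \eqref{tilt} over finite trees shows that this process dies out almost surely. The same summation shows that, for any associated distribution \eqref{asso}, $\ba(\bl)\leqslant\ba$ and so $\bl\in\Lambda$.

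\section{Known results}
\label{sec:known}

\subsection{Conditioning on the total progeny (\cite{Pen16}, Theorem 3; \cite{ADG18}, Theorem 3.1)}
\label{sec:known1}

For a critical process, the $Q$-process is the Markov chain with transition probabilities $\frac{\y\cdot\bu}{\x\cdot\bu}\PP_{\x}(\X_1=\y)$. It counts the generations of the multitype Kesten forest \cite{KLPP97}, whose construction is recalled in Section \ref{sec:main}. By \cite{Pen16}, the process conditioned on $\N=\lfloor n\bv'\rfloor$ converges to the $Q$-process of $p'$ if $p'$ is a critical associated distribution with left eigenvector $\bv'$. This requires $\M$ to be primitive, an aperiodicity condition, and moments of order $d+1$ and positive-definite covariance matrices for $p'$. In \cite{ADG18} the last two conditions are removed, and the convergence is proved for trees and for any sequence with asymptotic direction $\bv'$.

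\subsection{Conditioning on linear combinations (\cite{Ste18}; \cite{PT25})}
\label{sec:known2}

Stephenson \cite{Ste18} obtains Kesten's tree for a critical irreducible process with exponential moments, conditioned on a nonnegative linear combination of the $N_i$. No moment condition is needed when a single type is counted; see also Bernard and Stephenson \cite{BS26}. Following \cite{The23}, Poudevigne and Th\'evenin \cite{PT25} condition on $\Gamma\N$ in an open cone of directions. For entire generating functions, under aperiodicity and nondegeneracy conditions, the limit is the Kesten tree of a critical associated process.

\subsection{Monotype condensation (\cite{Jan12}; \cite{AD14})}

For $d=1$, the tree conditioned on its size always converges, either to a Kesten tree or to a tree with one vertex of infinite degree \cite{JS11,Jan12}. This extends to the number of individuals whose number of children lies in a given set \cite{AD14}. For several such sets, \cite{ABD26} proves convergence in the aperiodic case when a critical associated process exists in the prescribed direction.

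\subsection{The distribution of the profile (\cite{Good75}; \cite{CL16})}

Let $\nu=(\nu_i(b))$ be a finitely supported family of nonnegative integers. Put $n_i=\sum_b\nu_i(b)$ and $I=\{i:n_i>0\}$. Let $\bL(\nu)$ be the $d\times d$ matrix with $i$-th row $\sum_b\nu_i(b)(\e_i-\ka(b))$, and let $\bL_I(\nu)$ be its restriction to $I\times I$. If the rows of $\bL(\nu)$ add up to $\x\in\NN$, then
\begin{equation}\label{profile}
\PP_{\x}(F\text{ has profile }\nu)=\det\bL_I(\nu)\prod_{i\in I}\Big[(n_i-1)!\prod_b\frac{p_i(b)^{\nu_i(b)}}{\nu_i(b)!}\Big].
\end{equation}
This is the termwise form of the total progeny formula of \cite{Good75,CL16}. For completeness, here is a proof by induction on $\sum_in_i$. The columns of $\bL(\nu)$ outside $I$ vanish. If $\x=\z$, both sides equal $1$ when $\nu=0$ and $0$ otherwise. If $x_i>0$, we remove a root of type $i$ and sum over its brood $b$, which leaves a profile $\nu-\delta_{i,b}$. When $n_i\geqslant2$, the induction step is the identity $\sum_b\nu_i(b)\det\bL_I(\nu-\delta_{i,b})=(n_i-1)\det\bL_I(\nu)$, which holds by linearity in row $i$. When $n_i=1$, column $i$ of $\bL(\nu)$ is $\e_i$, so that $\det\bL_I(\nu)=\det\bL_{I\setminus\{i\}}(\nu-\delta_{i,b})$ for the only possible $b$.

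\section{Conditioning on a large progeny}
\label{sec:main}

We first describe the possible limits. Let $\op$ be an offspring distribution satisfying $(A_1)$, with finite mean matrix $\oM$ and Perron root $\orho\leqslant1$. All overlined quantities refer to $\op$. Set
\[\cH=\{\bh>\z:\ \oM\bh\leqslant\bh,\ \x_0\cdot\bh=1\}.\]
Take $\bh\in\cH$, put $\bc=\bh-\oM\bh$, and let $\vartheta=(\vartheta_i)$ be measures on $\cB_\infty$ with total masses $c_i$. The forest $F^{\bh,\vartheta}$ is made of normal and special individuals, which reproduce independently as follows.
\begin{itemize}
\item Exactly one root is special, each root of type $i$ being chosen with probability $h_i$.
\item Normal individuals reproduce according to $\op$, and their children are normal.
\item A special individual of type $i$ has the finite brood $b$ with probability $\op_i(b)\,\ka(b)\cdot\bh/h_i$. Exactly one of its children is then special, each child of type $j$ being chosen with probability $h_j/(\ka(b)\cdot\bh)$.
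\item With the remaining probability $c_i/h_i$, it has an infinite brood of law $\vartheta_i/c_i$, and all its children are normal.
\end{itemize}
The factors $h_i$ telescope along the special line. Summing over the open vertex reached by that line, we get for every stump $t$ with initial state $\x_0$
\begin{equation}\label{limstump}
\PP(F^{\bh,\vartheta}\supset t)=\op(t)\,\x(t)\cdot\bh.
\end{equation}

If $\orho=1$, then $\cH=\{\overline{\bu}/(\x_0\cdot\overline{\bu})\}$ and $\bc=\z$. We obtain the \emph{Kesten forest} of $\op$. If $\orho<1$, then $\cH$ is the simplex whose vertices are the normalized columns of $(\mathbf{I}-\oM)^{-1}$. Generation $k$ contains a special individual with probability $\x_0\oM^k\bh$, which tends to $0$. Almost surely, exactly one individual thus has an infinite brood, and we call $F^{\bh,\vartheta}$ a \emph{condensation forest}.

\begin{theorem}\label{thm:main}
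Assume $(A_1)$ and $(A_2)$, and let $\bal$ be an interior direction. Then $\bl\mapsto\bl\cdot\bal$ attains its maximum on $\Lambda$, and all the maximizers give the same offspring distribution $\op=p^{\bl}$. Its mean matrix is finite and $\orho\leqslant1$. Let $\y_n\in\cY$ be any sequence with $|\y_n|\to+\infty$ and $\y_n/|\y_n|\to\bal$.
\begin{enumerate}
\item[(i)] If $\orho=1$, then $F$ conditioned on $\Y=\y_n$ converges in distribution to the Kesten forest of $\op$. For all $k_1\leqslant\ldots\leqslant k_j$ and $\x_1,\ldots,\x_j\in\NN$,
\begin{equation}\label{lim}
\lim_{n}\PP_{\x_0}\big(\X_{k_1}=\x_1,\ldots,\X_{k_j}=\x_j\mid\Y=\y_n\big)=(\x_j\cdot\bh)\,\overline{\PP}_{\x_0}\big(\X_{k_1}=\x_1,\ldots,\X_{k_j}=\x_j\big),
\end{equation}
where $\bh=\overline{\bu}/(\x_0\cdot\overline{\bu})$. The limit is thus the $Q$-process of $\op$.
\item[(ii)] If $\orho<1$, then every subsequence has a further subsequence along which $F$ conditioned on $\Y=\y_n$ converges in distribution to a condensation forest $F^{\bh,\vartheta}$ of $\op$. Along it, \eqref{lim} holds with this $\bh\in\cH$.
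\end{enumerate}
In both cases, $\nu_i(b)/N_i\to\op_i(b)$ in conditional probability for all $i$ and $b$.
\end{theorem}

For the total progeny, $\op$ and the regime can be read from the generating functions.

\begin{corollary}\label{cor:N}
Let $\Y=\N$ and let $\bw$ be an interior direction. Then $\bw>\z$, and $\op$ is the associated distribution with respect to any $\ba>\z$ maximizing
\[\Phi(\ba)=\sum_{i=1}^dw_i\ln\frac{a_i}{f_i(\ba)}.\]
Case (i) occurs if and only if $\bw$ is a left Perron eigenvector of a critical associated process. Moreover, every such eigenvector, once normalized, is an interior direction.
\end{corollary}

\begin{remark}$ $
\begin{itemize}
\item For a deterministic initial state, case (i) contains the convergence results of \cite{Pen16,ADG18,Ste18,PT25} quoted in Subsections \ref{sec:known1} and \ref{sec:known2}, without their moment and aperiodicity assumptions. Lemma \ref{lem:crit} below identifies $\op$ in the first three. In the setting of \cite{PT25}, $\op$ is critical by Theorem \ref{thm:conv}(b).
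\item For $\Y=|\N|$, or more generally $\ell=1$, the theorem covers every sequence of attainable values tending to $+\infty$.
\item Case (ii) establishes the condensation suggested in \cite{ADG18}. With Theorem \ref{thm:conv}(a), it also proves the conjecture of \cite{ABD26} for interior directions.
\end{itemize}
\end{remark}

The proof has two parts. Proposition \ref{prop:lower} shows that $\{\Y=\y_n\}$ has subexponential probability under $\op$, and Proposition \ref{prop:sub} finds the limit points under any such conditioning. We begin with a description of $\Lambda$ and $\cC$.

A \emph{loop} is a stump with a single root, which is closed and of type $1$, and a single open vertex, also of type $1$. Loops are concatenated by grafting each one on the open vertex of the previous one. A loop is \emph{primitive} if no vertex strictly between its root and its open vertex has type $1$. Each loop is a concatenation of primitive loops in a unique way. Let $\cL$ be the set of primitive loops, let $G$ be the subgroup of $\mathbb{Z}^\ell$ generated by $\Y(\cL)$, and set
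\[R(\bl)=\sum_{t\in\cL}p(t)\,e^{\bl\cdot\Y(t)}.\]
We also fix a finite forest $t_0$ with initial state $\x_0$ and a marked vertex of type $1$, and put $\y_0=\Y(t_0)$. To \emph{insert} a loop in $t_0$ is to cut off the subtree rooted at the marked vertex, put the loop in its place, and graft the subtree on the open vertex. This multiplies the weight by that of the loop and adds their values of $\Y$.

\begin{lemma}\label{lem:loops}
We have $\Lambda=\{\bl:R(\bl)\leqslant1\}$. The set $\cL$ is infinite, $\cY\subset\y_0+G$, and $\cC$ is the closure of the convex cone generated by $\Y(\cL)$.
\end{lemma}

\begin{proof}
By $(A_1)$, for any nonzero initial state and any types $i$ and $j$,
\begin{equation}\label{two}
\text{there is a stump with exactly two open vertices, of types $i$ and $j$.}
\end{equation}
Indeed, we can lead a line of descent from a root to a vertex with at least two children, lead two of these children to the types $i$ and $j$, and complete all other open vertices by finite trees.

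Take the initial state $\e_1$ and $j=1$. Grafting a finite tree $t$ with root of type $i$ on the first open vertex gives a loop. Let $\varphi_i(t)\in\cL$ be the primitive factor containing the graft. The map $\varphi_i$ is injective, and there are $\kappa_i>0$ and $\bz_i\in\mathbb{Z}^\ell$ such that
\[p(\varphi_i(t))=\kappa_i\,p(t),\qquad\Y(\varphi_i(t))=\bz_i+\Y(t).\]
Therefore $R(\bl)\geqslant\kappa_ie^{\bl\cdot\bz_i}a_i(\bl)$, and $R(\bl)\leqslant1$ implies $\bl\in\Lambda$.

Conversely, let $\bl\in\Lambda$. By \eqref{tilt}, $R(\bl)=\sum_{t\in\cL}p^{\bl}(t)$. Since $F$ is almost surely finite under $\PP^{\bl}_{\e_1}$, this is the mean number of individuals of type $1$ whose only strict ancestor of type $1$ is the root. It is thus the offspring mean of the monotype GW process formed by the individuals of type $1$. That process dies out almost surely, so $R(\bl)\leqslant1$.

By inserting loops we get infinitely many finite trees with root of type $1$, so $\cL$ is infinite. Finally, let $\Sigma$ be the set of finite sums of elements of $\Y(\cL)$. Insertion in $t_0$ and the maps $\varphi_i$ give
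\[\y_0+\Sigma\ \subset\ \cY\ \subset\ \Sigma-\sum_ix_{0,i}\,\bz_i,\]
from which the last two claims follow.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\bal$ and $\y_n$ be as in Theorem \ref{thm:main}. Then $\bl\cdot\bal$ attains its maximum on $\Lambda$, and every maximizer $\bl$ satisfies $\PP^{\bl}_{\x_0}(\Y=\y_n)=e^{-o(|\y_n|)}$.
\end{proposition}

\begin{proof}
Let $V$ be the linear span of $G$. Since $G$ is finitely generated, it is generated by $\Y(\cL_0)$ for some finite $\cL_0\subset\cL$. A convex set and its closure have the same relative interior. Hence, for small $\varepsilon>0$, the vector $\bal-\varepsilon\sum_{t\in\cL_0}\Y(t)$ lies in the convex cone generated by $\Y(\cL)$. So there is a finite set $\cL_1\supset\cL_0$ such that $\bal$ is a combination of the $\Y(t)$, $t\in\cL_1$, with strictly positive coefficients.

Let $(\cL_r)_{r\geqslant1}$ be finite sets increasing to $\cL$, let $R_r$ be the sum defining $R$ restricted to $\cL_r$, and set
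\[\Lambda_r=\{\bl\in V:\ R_r(\bl)\leqslant1,\ \bl\cdot\bal\geqslant0\}.\]
These closed sets decrease and contain $\z$. On $\Lambda_1$, the numbers $\bl\cdot\Y(t)$, $t\in\cL_1$, are bounded above, and a fixed combination of them with positive coefficients is nonnegative. They are therefore bounded, and $\Lambda_1$ is compact.

Let $\bl_r$ maximize $\bl\cdot\bal$ on $\Lambda_r$. By Lemma \ref{lem:loops}, $\bigcap_r\Lambda_r=\{\bl\in\Lambda\cap V:\bl\cdot\bal\geqslant0\}$. Both $R(\bl)$ and $\bl\cdot\bal$ are invariant under translation by $V^\perp$. Any limit point of $(\bl_r)$ thus maximizes $\bl\cdot\bal$ on $\Lambda$, and $\bl_r\cdot\bal$ decreases to the maximum, which we call $J$.

Fix $r$. The point $\bl_r$ maximizes $\bl\cdot\bal$ on $V$ under the convex constraint $R_r\leqslant1$. Since $\cL$ is infinite, $R_r(\z)<R(\z)\leqslant1$, so the Lagrange multiplier rule applies. As $\bal\neq\z$, it gives $R_r(\bl_r)=1$ and $\bal=\tau\nabla R_r(\bl_r)$ for some $\tau>0$. The positive numbers $\tau_t=\tau p(t)e^{\bl_r\cdot\Y(t)}$, $t\in\cL_r$, then satisfy
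\[\sum_t\tau_t=\tau,\qquad\sum_t\tau_t\Y(t)=\bal,\qquad\sum_t\tau_t\ln\frac{\tau p(t)}{\tau_t}=-\bl_r\cdot\bal.\]
The vector $\y_n-\y_0-\sum_t\lfloor\tau_t|\y_n|\rfloor\Y(t)$ belongs to $G$ and has norm $o(|\y_n|)$. Expanding it in a basis of $G$, we can write it as an integer combination of $\Y(\cL_0)$ with coefficients $o(|\y_n|)$. For large $n$ we thus obtain positive integers $m_t=\tau_t|\y_n|+o(|\y_n|)$ with $\sum_tm_t\Y(t)=\y_n-\y_0$.

Concatenate $m_t$ copies of each $t\in\cL_r$ in any order, and insert the result in $t_0$. The forest obtained satisfies $\Y=\y_n$ and has at most $C|\y_n|$ vertices. The order can be recovered from this forest and the position of the end of the inserted loop. By Stirling's formula,
\[\PP_{\x_0}(\Y=\y_n)\geqslant\frac{p(t_0)}{C|\y_n|}\,\frac{(\sum_tm_t)!}{\prod_tm_t!}\prod_tp(t)^{m_t}=\exp\big(-|\y_n|\,\bl_r\cdot\bal+o(|\y_n|)\big).\]
Since $r$ is arbitrary, $\PP_{\x_0}(\Y=\y_n)\geqslant e^{-J|\y_n|-o(|\y_n|)}$. For a maximizer $\bl$ we have $\bl\cdot\y_n=J|\y_n|+o(|\y_n|)$, and \eqref{tilt} concludes the proof.
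\end{proof}

\begin{proposition}\label{prop:sub}
Let $\op$ satisfy $(A_1)$ and die out almost surely. Let $E_n$ be events determined by the profile. Assume that $|\N|\geqslant s_n$ on $E_n$, where $s_n\to+\infty$, and that $\overline{\PP}_{\x_0}(E_n)=e^{-o(s_n)}$. Write $\PP_n=\overline{\PP}_{\x_0}(\,\cdot\mid E_n)$.

Then $\nu_i(b)/N_i\to\op_i(b)$ in $\PP_n$-probability, $\oM$ is finite and $\orho\leqslant1$. Every subsequence has a further subsequence along which the law of $F$ under $\PP_n$ converges to that of some $F^{\bh,\vartheta}$. Moreover, $c_i=0$ whenever $\sum_b\op_i(b)e^{\varepsilon|b|}<+\infty$ for some $\varepsilon>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the profile.} Explore $F$ in breadth-first order, and give the $m$-th individual of type $i$ the $m$-th term of an i.i.d.\ sequence of broods with law $\op_i$. Let $g\geqslant0$ be a function on $\cB$ having an exponential moment under $\op_i$, and let $\op_i(g)$ be its mean. By Chernoff's bound, for each $\varepsilon>0$ there is $\delta>0$ such that, for all $m\leqslant s$, the sum of $g$ over the first $m$ broods differs from $m\op_i(g)$ by more than $\varepsilon s$ with probability at most $2e^{-\delta s}$. We sum over the values $m$ of $N_i$ and $s\geqslant s_n$ of $|\N|$, and divide by $\overline{\PP}_{\x_0}(E_n)$. This gives
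\begin{equation}\label{lln}
\frac1{|\N|}\Big(\sum_b\nu_i(b)g(b)-N_i\,\op_i(g)\Big)\longrightarrow0\qquad\text{in $\PP_n$-probability.}
\end{equation}

Let $K_{ij}=\sum_b\nu_i(b)k_j(b)$. If $\overline{m}_{ij}>0$, choose $b$ with $\op_i(b)k_j(b)>0$. Then $N_j\geqslant K_{ij}\geqslant\nu_i(b)$, and $(\nu_i(b)-\op_i(b)N_i)/|\N|\to0$ by \eqref{lln}. Starting from the most frequent type and using irreducibility, we find $\eta>0$ such that the event
\[\Omega=\{N_i\geqslant\eta|\N|\text{ for all }i,\ \ K_{ij}\geqslant\eta|\N|\text{ whenever }\overline{m}_{ij}>0\}\]
satisfies $\PP_n(\Omega)\to1$. By \eqref{lln} again, $\nu_i(b)/N_i\to\op_i(b)$.

\emph{Step 2: conditioning on the profile.} The matrix $\bL^0=\bL(\nu)-\mathrm{diag}(\x_0)$ has off-diagonal entries $-K_{ij}$, and its rows add up to $\z$. Its $(i,j)$ cofactor is therefore a number $D_j$ which does not depend on $i$, and $\bL^0\D=\z$. By the matrix-tree theorem \cite{Tut48}, $D_j$ is the sum, over the spanning trees of $\{1,\ldots,d\}$ directed away from $j$, of the product of the $K_{kl}$ over the edges $(k,l)$. (If $d=1$, then $D_1=1$.) On $\Omega$, each $D_j/|\N|^{d-1}$ thus lies between two positive constants. So do the coordinates of $\bH=\D/(\x_0\cdot\D)$, and $\bL^0\D=\z$ reads
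\begin{equation}\label{eigen}
\sum_b\nu_i(b)\,\ka(b)\cdot\bH=(N_i-x_{0,i})H_i.
\end{equation}

Fix $r$. Let $t$ be a stump with initial state $\x_0$ and at most $r$ closed vertices, whose broods have length at most $r$ with at most one exception. Let $\nu^t$ be the profile of its closed vertices. The rows of $\bL(\nu-\nu^t)$ add up to $\x(t)$. Let $i$ be the type of the exceptional vertex, or any type if there is none. We replace row $i$ by $\x(t)$ and expand the determinant along it. The other rows differ from those of $\bL^0$ by $O(1)$, so on $\Omega$ the cofactors equal $D_j(1+O(|\N|^{-1}))$. As $\x(t)\geqslant\z$,
\[\det\bL(\nu-\nu^t)=\big(1+O(|\N|^{-1})\big)\,\x(t)\cdot\D.\]
This applies also to the stump reduced to its open roots, for which $\nu^t=0$ and $\x(t)=\x_0$.

The probability that $F\supset t$ and that $F$ has profile $\nu$ is $\op(t)\,\overline{\PP}_{\x(t)}(F\text{ has profile }\nu-\nu^t)$. Write $(m)_k=m(m-1)\cdots(m-k+1)$. By \eqref{profile}, on $\Omega$ and for large $n$,
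\begin{equation}\label{key}
\PP_n(F\supset t\mid\nu)=\big(1+O(|\N|^{-1})\big)\,(\x(t)\cdot\bH)\prod_{i,b}\frac{(\nu_i(b))_{\nu_i^t(b)}}{N_i^{\nu^t_i(b)}}.
\end{equation}
The error term depends on $r$, but is uniform in the exceptional brood.

\emph{Step 3: the parameters of the limit.} Set $\bh_n=\EE_n(\bH;\Omega)$, and define a measure $\vartheta_{n,i}$ on $\cB\cup\cB_\infty$, carried by $\cB$, by
\[\vartheta_{n,i}(\{b\})=\EE_n\Big(\frac{\nu_i(b)}{N_i}\,\ka(b)\cdot\bH;\,\Omega\Big).\]
By \eqref{eigen}, its total mass is $h_{n,i}+o(1)$. By compactness we can pass to a subsequence along which $\bh_n\to\bh$ and each $\vartheta_{n,i}$ converges weakly. Then $\bh>\z$ and $\x_0\cdot\bh=1$. The limit of $\vartheta_{n,i}$ has total mass $h_i$. By Step 1, it gives mass $\op_i(b)\,\ka(b)\cdot\bh$ to each finite word $b$, since finite words are isolated. It follows that $\oM\bh\leqslant\bh$, so $\oM$ is finite and $\orho\leqslant1$. The restriction $\vartheta_i$ of this limit to $\cB_\infty$ has mass $c_i=h_i-(\oM\bh)_i$.

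If $\op_i$ has an exponential moment, apply \eqref{lln} to $g(b)=|b|\1_{|b|>m}$. Since $\sum_b\nu_i(b)g(b)\leqslant|\N|$, we get
\[c_i\leqslant\lim_n\vartheta_{n,i}(|b|>m)\leqslant C\,\op_i(g).\]
Letting $m\to+\infty$ gives $c_i=0$.

\emph{Step 4: convergence.} Let $U_r$ be the finite set of labels of length at most $r$ with entries at most $r$. Let $\Pi_r(F)$ record which labels of $U_r$ are present, and the first $r$ letters of their broods. The sets $\{\Pi_r=\omega\}$ are open and closed, they generate the topology, and for each $r$ they form a finite partition. It is therefore enough to prove that, for all $r$ and $\omega$,
\begin{equation}\label{liminf}
\liminf_n\PP_n(\Pi_r(F)=\omega)\geqslant\PP(\Pi_r(F^{\bh,\vartheta})=\omega).
\end{equation}
The forest $F^{\bh,\vartheta}$ has at most one infinite brood. The event on the right is thus a countable disjoint union of events of two kinds.

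In an event of the first kind, all individuals in $U_r$ have prescribed finite broods. It has the form $\{F\supset t\}$. By \eqref{key} and Step 1, $\PP_n(F\supset t)\to\op(t)\,\x(t)\cdot\bh$, which is \eqref{limstump}.

In an event of the second kind, one individual $u\in U_r$, of type $i$ say, has an infinite brood with prescribed first $r$ letters. The other individuals in $U_r$ have prescribed finite broods. Let $B$ be the set of all words with these first $r$ letters, and let $W$ be the product of the $\op$-probabilities of the finite broods. The special line must end at $u$, so this event has probability $W\vartheta_i(B)$ for $F^{\bh,\vartheta}$.

Let $m$ exceed $r$ and the lengths of the finite broods, and modify the event by asking that $b_u\in B$ have finite length greater than $m$. The new event is the disjoint union, over these words $b$, of events $\{F\supset t_b\}$, where $\x(t_b)-\ka(b)$ does not depend on $b$. Hence $\x(t_b)\cdot\bH\geqslant(1-C/m)\,\ka(b)\cdot\bH$ on $\Omega$. In \eqref{key}, the brood of $u$ contributes the factor $\nu_i(b)/N_i$. The other broods contribute a factor which does not depend on $b$, is at most $1$, and tends to $W$ in probability. Using \eqref{eigen} to bound the sum over $b$, we see that the $\PP_n$-probability of the new event is at least
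\[(1-C/m)\,W\,\vartheta_{n,i}\big(B\cap\{|b|>m\}\big)-o(1).\]
The set $B\cap\{|b|>m\}$ is open and closed, so for $m>C$ the lower limit is at least $(1-C/m)W\vartheta_i(B)$.

Take finitely many events of the two kinds. For large $m$ they remain disjoint after modification, and they are contained in $\{\Pi_r=\omega\}$. We add the above estimates, let $m\to+\infty$, and then exhaust the countable family. This proves \eqref{liminf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sequences $(\y_n)$ as in the statement exist by the definition of $\cC$. Let $\bl$ be a maximizer given by Proposition \ref{prop:lower}, and let $\op=p^{\bl}$. The event $E_n=\{\Y=\y_n\}$ is determined by the profile, and $|\Y|\leqslant C|\N|$ by $(A_2)$. Thus Proposition \ref{prop:sub} applies with $s_n=|\y_n|/C$.

By \eqref{tilt}, $\PP_n=\PP_{\x_0}(\,\cdot\mid\Y=\y_n)$ does not depend on $\bl$. Neither does $\op_i(b)$, which is the limit of $\nu_i(b)/N_i$. This gives all the statements about forests, since for $\orho=1$ the Kesten forest is the only possible limit point.

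It remains to deduce \eqref{lim}. Every type has children with positive probability. So in $F^{\bh,\vartheta}$, almost surely, every generation following an infinite one is infinite. Hence either generations $0,\ldots,k_j$ are all finite, or generation $k_j$ is infinite. In both cases the indicator of $\{\X_{k_1}=\x_1,\ldots,\X_{k_j}=\x_j\}$ is constant near $F^{\bh,\vartheta}$. The probability of this event therefore converges, and its limit is obtained by summing \eqref{limstump} over the stumps whose open vertices form generation $k_j$.
\end{proof}

We finally identify $\op$ when a critical associated process is available.

\begin{lemma}\label{lem:crit}
Let $p'$ be a critical associated distribution with left eigenvector $\bv'$, and assume that $\bal'=\sum_iv_i'\sum_bp_i'(b)\bg_i(b)$ is nonzero. Then $\bal'/|\bal'|$ is an interior direction, and $\op=p'$ for this direction.
\end{lemma}

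\begin{proof}
Let $p'$ be given by \eqref{asso}, and let $\bth\in\Lambda$. We have
\[\ln\frac{p'_i(b)}{p_i^{\bth}(b)}=(\bl-\bth)\cdot\bg_i(b)+(\ka(b)-\e_i)\cdot(\ln\ba-\ln\ba(\bth)).\]
Multiply by $v_i'p_i'(b)$ and sum. Since $\bv'\M'=\bv'$, the last term vanishes, and $(\bl-\bth)\cdot\bal'$ is a positive combination of the relative entropies of the $p_i'$ with respect to the $p_i^{\bth}$. So $\bth\cdot\bal'\leqslant\bl\cdot\bal'$, with equality if and only if $p^{\bth}=p'$. In particular $\bl$ is a maximizer and $p^{\bl}=p'$.

Now let $\bxi\in\mathbb{R}^\ell$ satisfy $\bxi\cdot\y\leqslant0$ on $\cC$. By Lemma \ref{lem:loops}, $R(\bl+\bxi)\leqslant R(\bl)\leqslant1$, so $\bl+\bxi\in\Lambda$ and $\bxi\cdot\bal'\leqslant0$. If equality holds, then $p^{\bl+\bxi}=p^{\bl}$. By \eqref{tilt}, $\bxi\cdot\Y(t)=0$ for every loop $t$, so $\bxi$ is orthogonal to $\cC$. By the separation theorem, $\bal'$ lies in the relative interior of $\cC$.
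\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:N}]
Each type occurs in some primitive loop, so an interior direction is positive. If $\ba>\z$ and all $f_i(\ba)$ are finite, then $\lambda_i=\ln(a_i/f_i(\ba))$ defines a point of $\Lambda$ with $\bl\cdot\bw=\Phi(\ba)$. Each $\bl\in\Lambda$ arises in this way from $\ba=\ba(\bl)$. Thus $\op$ is the associated distribution with respect to some maximizer $\ba$ of $\Phi$.

Let $\ba'$ be another maximizer. Each $\ln f_i$ is a convex function of $\ln\ba$, and $\bw>\z$, so each $\ln f_i$ is affine between $\ln\ba$ and $\ln\ba'$. By the equality case of H\"older's inequality, $\ka(b)\cdot(\ln\ba-\ln\ba')$ is constant on the support of $p_i$. Hence $\ba$ and $\ba'$ give the same associated distribution.

Dividing $N_j\geqslant\sum_{i,b}\nu_i(b)k_j(b)$ by $|\N|$ and using Fatou's lemma gives $\bw\geqslant\bw\oM$. If $\orho=1$, the scalar product with $\overline{\bu}$ shows that $\bw=\bw\oM$. The converse and the last claim are Lemma \ref{lem:crit}, since here $\bal'=\bv'$.
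\end{proof}

\section{Existence of the limit in the condensation regime}
\label{sec:cond}

When $\orho<1$, a limit point determines $\bc$, which in turn determines $\bh=(\mathbf{I}-\oM)^{-1}\bc$. The individual with an infinite brood has type $i$ with probability $[\x_0(\mathbf{I}-\oM)^{-1}]_i\,c_i$. So the process converges exactly when the law of this type is the same in all limit points. Here are three situations where this holds.

\begin{theorem}\label{thm:conv}
Consider the setting of Theorem \ref{thm:main}.
\begin{enumerate}
\item[(a)] If $d=1$, the conditioned forest converges along the whole sequence.
\item[(b)] If $|b|$ has an exponential moment under $\op_i$, then $c_i=0$ in every limit point. If this holds for all $i$, then $\orho=1$. If it holds for all $i\neq j$ and $\orho<1$, then \eqref{lim} holds along the whole sequence, with $\bh$ proportional to $(\mathbf{I}-\oM)^{-1}\e_j$.
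\item[(c)] Let $\orho<1$, let the functions $\bg_i$ be constant, and let $p_i(\emptyset)>0$ for all $i$. Suppose that, for some type $j$ and all $i$, $\op_i(b)=(\beta_i+o(1))\,\op_j(b)$ as $|b|\to+\infty$. Then \eqref{lim} holds along the whole sequence, with $\bh$ proportional to $(\mathbf{I}-\oM)^{-1}\boldsymbol{\beta}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $d=1$, both $\cH$ and $\cB_\infty$ are single points, which gives (a). Part (b) follows from the last statement of Proposition \ref{prop:sub}.

For (c), use \eqref{two} to choose a stump $t$ with initial state $\x_0$ and exactly two open vertices $u$, $u'$, of types $i$ and $j$. Exchanging the broods of $u$ and $u'$, together with their descendants, does not change $\Y$. Hence
\begin{align*}
\PP_n(F\supset t,\ b_u=b,\ b_{u'}=\emptyset)&=\op(t)\,\op_i(b)\,\op_j(\emptyset)\,Z_n(b),\\
\PP_n(F\supset t,\ b_u=\emptyset,\ b_{u'}=b)&=\op(t)\,\op_i(\emptyset)\,\op_j(b)\,Z_n(b),
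\end{align*}
with the same factor $Z_n(b)$. Sum over $|b|>m$, let $n\to+\infty$ along a convergent subsequence, and then let $m\to+\infty$. The left-hand sides tend to $\op(t)\,c_i\,\op_j(\emptyset)$ and $\op(t)\,\op_i(\emptyset)\,c_j$. Therefore $c_i=\beta_ic_j$.
\end{proof}

Without such conditions, the subsequences in Theorem \ref{thm:main}(ii) cannot be avoided, and the set $\cH$ cannot be replaced by a smaller one.

\begin{theorem}\label{thm:counter}
Let $d\geqslant2$ and $\x_0=\e_1$. There is an offspring distribution satisfying $(A_1)$, with moments of order $d+1$ and with $p_i(b)>0$ whenever $|b|\leqslant1$, which has the following property. For each of the conditionings $\{|\N|=n\}$ and $\{\N=n\1\}$, the direction is interior, $\op=p$ is subcritical, and for every $\bh\in\cH$ the limit \eqref{lim} holds along some subsequence. In particular, the conditional distribution of $\X_1$ does not converge.
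\end{theorem}

\begin{proof}
Let $l_r=d^{3^r}$, and let $(\pi^{(r)})_{r\geqslant0}$ be probability vectors on $\{1,\ldots,d\}$ having every probability vector as a limit point. Define distributions $\sigma_i$ on $\mathbb{N}$ by
\[\sigma_i(1)=\tfrac14,\qquad\sigma_i(m)=\pi_i^{(r)}m^{-d-3}\quad\text{for }l_r\leqslant m<l_{r+1},\]
with the remaining mass at $0$. Their means $\mu_i$ lie in $[\frac14,\frac12)$. Set $p_i(b)=\sigma_i(|b|)\,d^{-|b|}$, so that children receive independent uniform types.

We have $m_{ij}=\mu_i/d$ and $\rho=\mu:=\frac1d\sum_i\mu_i<\frac12$. The set $\cH$ attached to $p$ consists of the normalized multiples of the vectors
\[h_i^{\pi}=\mu_i/d+(1-\mu)\pi_i,\]
where $\pi$ is a probability vector. Since a single line of descent can carry any sequence of types, both directions are interior.

Let $\n\in\NN$ with $s=|\n|\geqslant2$. Consider $s$ independent random variables, $n_i$ of which have type $i$ and law $\sigma_i$. Let $S_i$ be the sum of those of type $i$, and $S=\sum_iS_i$. Code a tree by the depth-first list of the types and numbers of children of its vertices, and sum over the number $m$ of children of the root. By the cycle lemma, among the cyclic shifts of a list of length $s-1$ with $s-1-m$ children in total, exactly $m$ code a forest of $m$ trees. This gives
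\begin{equation}\label{cycle}
\PP_{\e_i}(\N=\n)=\frac{d}{s(s-1)}\cdot\frac{s!\,d^{-s}}{n_1!\cdots n_d!}\;\EE(S_i;\,S=s-1).
\end{equation}

Fix $\pi$, and let $r\to+\infty$ along a subsequence for which $\pi^{(r)}\to\pi$. Take $s=l_{r+1}-1$, and assume that $|n_i-s/d|\leqslant s^{2/3}$ for all $i$. The estimates below are uniform in such $\n$.

Single out one variable of a type $i$ with $\pi_i^{(r)}\geqslant1/d$. By Markov's inequality, the others add up to at most $3s/4$ with probability at least $1/3$. The value then needed to make $S=s-1$ lies in $[l_r,l_{r+1})$, for large $r$. Thus
\begin{equation}\label{poly}
\PP(S=s-1)\geqslant s^{-d-3}/(3d).
\end{equation}
Write $S_i=A_i+B_i$, where $A_i$ is the sum of the variables smaller than $l_r$. Let $Z_i$ be the number of variables of type $i$ equal to $0$. Let $\EE'$ denote expectation given $S=s-1$. Since $l_r\sim s^{1/3}$, Hoeffding's inequality and \eqref{poly} show that, given $S=s-1$,
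\[A_i/s\to\mu_i/d,\qquad Z_i/s\to\sigma_i(0)/d,\qquad\sum_iB_i/s\to1-\mu\]
in probability. All these ratios are bounded by $1$.

For $i\neq j$, let $S'$ be the sum $S$ with one variable of type $i$ and one of type $j$ removed. Then
\[\EE(B_iZ_j;\,S=s-1)=\pi_i^{(r)}\sigma_j(0)\;n_in_j\sum_{l_r\leqslant m<l_{r+1}}m^{-d-2}\,\PP(S'=s-1-m).\]
Exchanging $i$ and $j$ yields $\pi_j^{(r)}\sigma_i(0)\EE'(B_iZ_j)=\pi_i^{(r)}\sigma_j(0)\EE'(B_jZ_i)$. Dividing by $s^2$, we get $\pi_j\EE'(B_i)/s-\pi_i\EE'(B_j)/s\to0$. Summing over $j$ gives $\EE'(B_i)/s\to(1-\mu)\pi_i$, that is, $\EE'(S_i)/s\to h_i^\pi$.

Let $\y$ be $l_{r+1}$ if $\Y=|\N|$, and $(l_{r+1}/d)\1$ if $\Y=\N$. Put $\y'=\y-\bg_1$. We claim that in both cases
\begin{equation}\label{ratio}
\PP_{\e_1}(\Y=\y')\geqslant s^{-C}\qquad\text{and}\qquad\frac{\PP_{\e_i}(\Y=\y')}{\PP_{\e_1}(\Y=\y')}\longrightarrow\frac{h_i^\pi}{h_1^\pi}.
\end{equation}
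For $\Y=\N$ this follows from \eqref{cycle}, \eqref{poly} and Stirling's formula. For $\Y=|\N|$ we sum \eqref{cycle} over $\n$. The vectors $\n$ excluded above have total multinomial mass at most $2de^{-2s^{1/3}}$, which is negligible by \eqref{poly}.

For $\bl\in\Lambda$ we have $e^{\bl\cdot\y'}\PP_{\e_1}(\Y=\y')\leqslant a_1(\bl)$. The first part of \eqref{ratio} then forces $\bl\cdot\bal\leqslant0$. So $\bl=\z$ is a maximizer, and $\op=p$ because $\q=\1$. Finally, pass to a further subsequence along which \eqref{lim} holds for some $\bh$. Then
\[\PP_{\e_1}(\X_1=\e_i\mid\Y=\y)=\frac1{4d}\,\frac{\PP_{\e_i}(\Y=\y')}{\PP_{\e_1}(\Y=\y)}\longrightarrow\frac{h_i}{4d},\]
and \eqref{ratio} shows that $\bh=\bh^\pi/h_1^\pi$. As $\pi$ is arbitrary, the proof is complete.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} does not extend to the relative boundary of $\cC$, even for bounded offspring. Let $d=3$ and $\x_0=\e_1+\e_2$. An individual of type $1$ or $2$ has zero, one or two children of its own type, or one child of type $3$, each with probability $1/4$. An individual of type $3$ has one child, of type $1$ or $2$ with equal probability. Given $\N=(n,n',0)$, the two trees are independent critical monotype GW trees conditioned to have $n$ and $n'$ vertices. If $n=n'\to+\infty$, the limit has two disjoint infinite lines of descent, so it is neither a Kesten forest nor a condensation forest. If $n\to+\infty$ with $n'$ fixed, the limit depends on $n'$, although the direction is always $\e_1$.
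\end{remark}

\end{document}
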